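# A heavy Higgs doublet for the scalar interaction in $b\to c\tau\bar\nu$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A purely scalar $b\to c\tau\bar\nu$ interaction raises $R_D$ and leaves $R_{D^*}$ unchanged. We show that the two Higgs doublet model proposed for it is excluded by $\tau\to\eta\pi\nu$, and that no CP-conserving Higgs sector with flavor-diagonal neutral couplings can replace it. We then construct a CP-conserving model with a 4 TeV doublet that generates the interaction with the strength preferred by the data. An approximate $U(1)$ symmetry protects $B$ mixing. The model therefore also realizes the right-handed scalar operator, which recent surveys regard as unavailable to Higgs doublets. Kaon mixing limits the mass to about 8 TeV. The purely scalar solution predicts $\mathcal B(B_s\to\tau^+\tau^-)\simeq10^{-3}$, and we derive a lower bound on this rate for arbitrary Yukawa textures.

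**Introduction.** The gauge interactions of the standard model (SM) do not distinguish between lepton flavors. The ratios $R_{D^{(*)}}$ of semitauonic to light-lepton $B\to D^{(*)}$ rates test this property with small hadronic uncertainties. The August 2026 world average and the SM predictions are [1]

$$
\begin{aligned}
R_D&=0.359(24), & R_{D^*}&=0.280(11),\\
R_D^{\rm SM}&=0.296(4), & R_{D^*}^{\rm SM}&=0.254(5),
\end{aligned}\tag{1}
$$

with an experimental correlation of $-0.37$. The discrepancy is $3.7\sigma$. It falls to $2.0\sigma$ if a preliminary BaBar result, omitted from the nominal average, is included [2].

Datta, Marfatia and Mukherjee [3] considered new physics that affects $R_D$ but not $R_{D^*}$. They fitted a scalar coupling $g_S=0.171$ to LHCb data and proposed a two Higgs doublet model (2HDM) with flavor-universal quark couplings as its origin.

A purely scalar current needs operators of both quark chiralities, which conflicts with the prevailing view of the 2HDM. The established charged Higgs solution uses only the left-handed operator, with a complex coefficient of order unity, a mass of 180–400 GeV and a very large $B_c\to\tau\nu$ rate [4,5]. The right-handed operator is discarded because of $B_s$ mixing [4], and Ref. [6] concludes that a generic 2HDM cannot make it sizable. That operator has instead been obtained from a vector leptoquark [6].

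In this Letter we show that flavor-changing neutral couplings are necessary for a CP-conserving, purely scalar solution. We then give a 2HDM in which a symmetry keeps these couplings from spoiling $B$ mixing.

Several ingredients are known:

- Iguro and Tobe [7] studied $\bar sb$ and $\bar db$ couplings of sub-TeV scalars. They showed that tree-level $B_s$ mixing vanishes for degenerate, unmixed neutral states.
- Cline [8] combined both chiralities using light scalars.
- Doublets charged under a family $U(1)$ appear in Refs. [9].
- Iguro and Omura [6] found, for their leptoquark, the link with $B_s\to\tau\tau$ and the flavor direction that evades $B\to\tau\nu$.
- Leptonic charm decays were used against the aligned 2HDM in Ref. [10].

What we add is the general obstruction for the purely scalar scenario, its symmetry-protected multi-TeV realization, and the bounds on the mass and on $B_s\to\tau\tau$.

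**Effective Hamiltonian.** We assume left-handed neutrinos and new leptonic couplings only to the $\tau$ family. At $\mu=m_b$, the SM Hamiltonian is supplemented by

$$
\mathcal H=2\sqrt2G_FV_{ij}\,\bar u_i\big(C_R^{ij}P_R+C_L^{ij}P_L\big)d_j\;\bar\tau P_L\nu_\tau+{\rm h.c.}\tag{2}
$$

We define $g_{S,P}^{ij}=C_R^{ij}\pm C_L^{ij}$ and drop the superscript for $ij=cb$. The scenario of Ref. [3] is $g_P=0$, or $C_R=C_L=g_S/2$.

If the mediator is far above the weak scale, $SU(2)_L$ invariance also requires

$$
\mathcal H\supset2\sqrt2G_F\,D_{kb}\,(\bar d_kP_Rb)(\bar\tau P_L\tau),\qquad V_{ib}C_R^{ib}=\sum_kV_{ik}D_{kb}.\tag{3}
$$

We take $V_{cb}=0.041$ and use the standard CKM phase convention.

**Observables.**

*a. $b\to c\tau\bar\nu$.* For real coefficients, Ref. [11] gives

$$
\begin{aligned}
R_D/R_D^{\rm SM}&=1+1.49g_S+1.01g_S^2,\\
R_{D^*}/R_{D^*}^{\rm SM}&=1+0.11g_P+0.04g_P^2,\\
R(\Lambda_c)/0.324&=1+0.50C_R+0.33C_L+0.52C_RC_L+0.32(C_R^2+C_L^2),\\
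P_\tau^D&=0.331\,(1+4.50g_S+3.04g_S^2)\,R_D^{\rm SM}/R_D,\\
\mathcal B(B_c\to\tau\nu)&=0.022\,(1+4.35g_P)^2 .
\end{aligned}\tag{4}
$$

*b. $\tau$ and $D_s$ decays.* For a pseudoscalar meson $P$ made of $u_i$ and $d_j$, the axial Ward identity shows that the $P\tau\nu$ amplitude is the SM one multiplied by

$$
1+\chi_Pg_P^{ij},\qquad\chi_P=\frac{m_P^2}{m_\tau(m_i+m_j)}.\tag{5}
$$

At $\mu=m_b$, the quark mass sums for $\pi$, $K$ and $D_s$ are 5.78, 80.6 and 999 MeV. Thus $\chi_P=1.90$, $1.70$ and $2.18$. Comparing $\tau\to\pi\nu$, $\tau\to K\nu$ [12] and $D_s\to\tau\nu$ [13] with the muonic modes gives

$$
|1+\chi_Pg_P^{ij}|=0.996(4),\quad0.986(8),\quad1.014(15).\tag{6}
$$

The decay $\tau\to\eta\pi\nu$ is isospin suppressed in the SM but not for a scalar current [14]. Reference [15] obtains $g_S^{ud}=(-6\pm15)\times10^{-3}$ at 2 GeV. Dividing by the QCD running factor 0.84 gives, at $m_b$ and at $2\sigma$,

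$$
-0.043<g_S^{ud}<0.029.\tag{7}
$$

*c. $B_q\to\tau^+\tau^-$.* We use $|\langle0|\bar qP_Rb|\bar B_q\rangle|=f m^2/[2(m_b+m_q)]$, where $f$ and $m$ are the $B_q$ decay constant and mass. The lepton spin sum is $m^2-2m_\tau^2$. Equation (3) then yields

$$
\Gamma=\frac{G_F^2|D_{qb}|^2f^2m^3}{8\pi(m_b+m_q)^2}\,(m^2-2m_\tau^2)\sqrt{1-\frac{4m_\tau^2}{m^2}}.\tag{8}
$$

With $f_{B_s}=230$ MeV, $f_B=190$ MeV and lifetimes of 1.52 ps, the branching fractions are

$$
\mathcal B_s=0.160\,|D_{sb}/V_{cb}|^2,\qquad\mathcal B_d=0.102\,|D_{db}/V_{cb}|^2.\tag{9}
$$

We neglect the $B_s$ width difference. The SM value $\mathcal B_s=7.7\times10^{-7}$ [16] changes our benchmark rates by at most about 5% through interference. The 95% C.L. limits are $\mathcal B_s<6.8\times10^{-3}$ and $\mathcal B_d<2.1\times10^{-3}$ [17].

**Data analysis.** We add the SM errors in Eq. (1) to the experimental covariance matrix, which gives $\chi^2_{\rm SM}=16.9$. For $g_P=0$ only $R_D$ varies, so the minimum is $\chi^2=(0.026)^2/(0.011^2+0.005^2)=4.6$. Including the correlation, it occurs at

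$$
R_D/R_D^{\rm SM}=1.27\pm0.08,\qquad g_S=0.164\pm0.043,\tag{10}
$$

where we quote the solution nearest the SM. The world average thus prefers nearly the same coupling as Ref. [3].

Now consider any number of Higgs doublets whose neutral couplings are flavor diagonal. Their charged mass eigenstates, with masses $M_k\gg m_b$, interact through

$$
\mathcal L=-\sum_kH_k^+\big[\bar u\,(V\xi_k^DP_R-\xi_k^{U\dagger}VP_L)\,d+\xi_k^\tau\,\bar\nu P_R\tau\big]+{\rm h.c.},\tag{11}
$$

with diagonal $\xi_k^{U,D}$. Integrating them out gives

$$
C_L^{ij}=\sum_k\frac{(\xi_k^U)_{ii}^*\,\xi_k^{\tau*}}{2\sqrt2G_FM_k^2}\equiv\alpha_i,\qquad
C_R^{ij}=-\sum_k\frac{(\xi_k^D)_{jj}\,\xi_k^{\tau*}}{2\sqrt2G_FM_k^2}\equiv\beta_j.\tag{12}
$$

QCD running preserves this form because it is flavor blind.

If the current is purely scalar for all flavors, then $\alpha_i=\beta_j$ for all $i,j$, and hence $g_S^{ud}=g_S$. This is the situation in Ref. [3]. Both of its real solutions, $g_S=0.171$ and $-1.6$, violate Eq. (7). That model is therefore excluded for every Higgs mass.

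Nonuniversal couplings do not help. We claim that, within the input ranges stated below, **any model of the form (11) with real coefficients and $g_P=0$ in $b\to c$ satisfies**

$$
R_D/R_D^{\rm SM}<1.07\qquad\text{or}\qquad R_D/R_D^{\rm SM}>1.7.\tag{13}
$$

To see this, note that Eq. (12) implies

$$
g_S-g_P=g_S^{ud}-g_P^{ud}+2g_P^{us}-2g_P^{cs},\tag{14}
$$

since both sides equal $2\alpha_c$. Each measurement in Eq. (6) has two real solutions, according to the sign of the amplitude.

When all three amplitudes are positive, the last three terms in Eq. (14) sum to $-0.027\pm0.017$. Adding the $2\sigma$ range linearly to Eq. (7) gives $-0.11<g_S<0.04$.

Reversing the $\pi$, $K$ or $D_s$ amplitude shifts $g_S$ by $+1.05$, $-2.32$ or $+1.86$, respectively. The eight possible total shifts are

$$
-2.32,\ -1.27,\ -0.46,\ 0,\ 0.59,\ 1.05,\ 1.86,\ 2.91.\tag{15}
$$

We widen each nonzero shift by $\pm0.10$, which allows a 2% error in each quark mass sum.

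By Eq. (4), violating Eq. (13) requires $0.046<g_S<0.374$ or $-1.85<g_S<-1.52$. None of the eight intervals meets these ranges, which establishes the claim.

The fitted value in Eq. (10) lies in the forbidden gap, $2.6\sigma$ above its lower edge. The argument does not cover complex couplings, for which Eq. (6) only defines circles.

**Model.** We add a doublet $\Phi=(H^+,\phi)$ with mass $M$ and no vacuum expectation value. We work in the down-quark mass basis, $Q_j=(V_{ij}^*u_{iL},d_{jL})$, and impose an approximate global $U(1)$ with charges

$$
q(Q_3)=q(t_R)=q(b_R)=q(\tau_R)=1,\qquad q(\Phi)=-1.\tag{16}
$$

All other fields, including the SM doublet $H$, are neutral. The SM breaks this symmetry only through third-family CKM mixing and the $\tau$ Yukawa coupling.

The symmetry forbids $H^\dagger\Phi$ and $(H^\dagger\Phi)^2$ in the potential. The only quark couplings of $\Phi$ that it allows are $\bar Q_{1,2}\Phi b_R$ and $\bar Q_3\tilde\Phi(u_R,c_R)$. These are the structures needed for $C_R$ and $C_L$. At $\mu=M$ we take

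$$
\mathcal L=y_b\,(V_{ud}\bar Q_2-V_{us}\bar Q_1)\Phi b_R-y_c\,\bar Q_3\tilde\Phi c_R-y_\tau\bar L_\tau\Phi\tau_R+{\rm h.c.},\tag{17}
$$

with real $y_{b,c,\tau}$. The directions in light-family space are an ansatz. The combination of $Q_1$ and $Q_2$ is the unique one with no $u_L$ component.

CKM unitarity gives $V_{ud}V_{cs}-V_{us}V_{cd}=V_{tb}$ and $V_{ud}V_{ts}-V_{us}V_{td}=-V_{cb}$. Equation (17) then becomes $-H^+J_+-\phi J_0+{\rm h.c.}$, where

$$
\begin{aligned}
J_+&=-y_b(V_{tb}\bar c-V_{cb}\bar t)P_Rb-y_c\,\bar cP_Lb+y_\tau\bar\nu P_R\tau,\\
J_0&=-y_b(V_{ud}\bar s-V_{us}\bar d)P_Rb+y_cV_{ib}^*\,\bar cP_Lu_i+y_\tau\bar\tau P_R\tau.
\end{aligned}\tag{18}
$$

Up to corrections of order $v^2/M^2$, with $v=246$ GeV, the effective Hamiltonian is $-(J_+^\dagger J_++J_0^\dagger J_0)/M^2$. Hence

$$
(C_R,C_L)=\frac{\eta\,y_\tau\,(V_{tb}y_b,\ y_c)}{2\sqrt2G_FV_{cb}M^2}
=0.088\,y_\tau\,(y_b,y_c)\left(\frac{4\ {\rm TeV}}{M}\right)^2.\tag{19}
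$$

Here $\eta=m_b(m_b)/m_b(M)\simeq1.9$ accounts for QCD running. We neglect electroweak running.

The interaction is purely scalar for $y_c=V_{tb}y_b$. No $u$, $d$ or $s$ quark appears in $J_+$. Thus Eqs. (6) and (7) are satisfied as in the SM, and $B\to\tau\nu$ is unchanged.

Table I gives two benchmarks. Point A is the scenario of Ref. [3], and point B has only the right-handed operator.

| | SM | A | B |
|---|---|---|---|
| $(y_b,y_c,y_\tau)$ | – | $(0.5,\,0.5,\,1.9)$ | $(0.62,\,0,\,2.4)$ |
| $\Gamma_\Phi/M$ | – | 0.10 | 0.14 |
| $(C_R,C_L)$ | 0 | $(0.083,\,0.083)$ | $(0.131,\,0)$ |
| $R_D$ | 0.296 | 0.378 | 0.359 |
| $R_{D^*}$ | 0.254 | 0.254 | 0.258 |
| $\chi^2$ | 16.9 | 4.6 | 3.8 |
| $R(\Lambda_c)$ | 0.324 | 0.349 | 0.347 |
| $P_\tau^D$ | 0.33 | 0.48 | 0.45 |
| $\mathcal B(B_c\to\tau\nu)$ | 2.2% | 2.2% | 5.4% |
| $\mathcal B(B_s\to\tau\tau)$ | $7.7\times10^{-7}$ | $1.1\times10^{-3}$ | $2.6\times10^{-3}$ |
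| $C_K\times10^{13}\ {\rm GeV}^2$ | – | 1.5 | 3.5 |

*Table I. Predictions for $M=4$ TeV. The kaon mixing coefficient $C_K$ is defined in Eq. (21).*

*a. $B$ mixing.* The current $J_0$ annihilates $b$ and $u$ quarks but never creates them. It creates $s$ and $d$ quarks but never annihilates them. Therefore $J_0^\dagger J_0$ contains no $\Delta F=2$ operator.

There is also no one-loop box contribution to $B$ mixing. A box with two $\Phi$ lines would require $b$ and $s$ (or $d$) to couple to the same internal quark and scalar, and they do not. Boxes with a $W$ and an $H^\pm$ are absent because $s$ and $d$ do not couple to $H^\pm$. For the same reasons, there is no one-loop contribution to $b\to s\gamma$.

The protection needs no delicate tuning of the potential. A symmetry-breaking term $\tfrac12\lambda_5(H^\dagger\Phi)^2+{\rm h.c.}$ induces

$$
\mathcal H=\frac{\lambda_5v^2y_b^2V_{ud}^2}{4M^4}\,(\bar sP_Rb)^2+{\rm h.c.}\tag{20}
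$$

At point B the coefficient is $2\times10^{-11}\lambda_5\ {\rm GeV}^{-2}$, compared with $9\times10^{-11}\ {\rm GeV}^{-2}$ for the SM box. Matrix elements and running enhance the scalar operator by a relative factor of about 3. Thus $|\lambda_5|\lesssim0.1$ keeps the shift below about 10%, and the same holds for $B_d$.

The value generated by a $\tau$ loop is far smaller, $\lambda_5\sim(y_\tau m_\tau/v)^2/(2\pi^2)\sim10^{-5}$. Loop-induced mixing with the 125 GeV Higgs also requires two powers of $m_\tau/v$ to affect $B$ mixing, and is similarly negligible.

*b. $K$ and $D$ mixing.* The box with two $\phi$ lines and two $b_R$ lines gives $\mathcal H=C_K(\bar s\gamma^\mu P_Ld)^2+{\rm h.c.}$, where

$$
C_K=\frac{y_b^4(V_{ud}V_{us})^2}{128\pi^2M^2}.\tag{21}
$$

This is the standard scalar box with a massless internal quark [4]. It is real in the convention in which $V_{ud}V_{us}$ is real, so it does not contribute to $\epsilon_K$. Both benchmarks satisfy the $\Delta m_K$ bound $C_K<9.0\times10^{-13}\ {\rm GeV}^{-2}$ [18]. The corresponding $D$ mixing coefficient is proportional to $y_c^4(V_{ub}V_{cb})^2$ and is below $10^{-19}\ {\rm GeV}^{-2}$.

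The $\Delta m_K$ bound is equivalent to $y_b^2<0.154\,M/{\rm TeV}$. Eliminating $y_b$ with Eq. (19) gives

$$
M<8.2\ {\rm TeV}\left(\frac{0.083}{C_R}\right)^{2/3}\left(\frac{y_\tau^2}{4\pi}\right)^{1/3}.\tag{22}
$$

*c. Ditau decays.* Equation (18) gives $D_{bb}=0$ and $(D_{sb},D_{db})=(V_{ud},-V_{us})V_{cb}C_R/V_{tb}$. From Eq. (9),

$$
\mathcal B_s=0.152\,C_R^2,\qquad\mathcal B_d=0.034\,\mathcal B_s.\tag{23}
$$

The present limit allows $|C_R|<0.21$, or $|g_S|<0.42$ when $g_P=0$. For both benchmarks, the formula of Ref. [6] gives $\mathcal B(B\to K\tau\tau)\lesssim2\times10^{-4}$, below the limit of $5.6\times10^{-4}$ [19].

A large $\mathcal B_s$ is not peculiar to our texture. Consider one doublet in the alignment limit with arbitrary complex Yukawa matrices. It may also generate the opposite-chirality partner of the operator in Eq. (3), with coefficient $D'$. In Eq. (8), the factor $(m^2-2m_\tau^2)|D|^2$ then becomes

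$$
(m^2-2m_\tau^2)(|D|^2+|D'|^2)+4m_\tau^2\,{\rm Re}(DD'^*)\ \ge\ \Big[m^2-2m_\tau^2-\frac{4m_\tau^4}{m^2-2m_\tau^2}\Big]|D|^2.\tag{24}
$$

The rates in Eq. (9) can therefore be reduced at most by factors of 0.92 and 0.91. Applying the triangle inequality to Eq. (3) gives

$$
|C_R|\le2.54\sqrt{\mathcal B_s}+0.74\sqrt{\mathcal B_d}+|D_{bb}|+0.003,\tag{25}
$$

where the last term covers the SM amplitudes.

A diagonal coupling $y_{bb}$ is limited by the width, since

$$
\frac{\Gamma_\Phi}{M}\ge\frac{3|y_{bb}|^2+|y_\tau|^2}{16\pi}\ge\frac{\sqrt3\,|y_{bb}y_\tau|}{8\pi}.\tag{26}
$$

For $M\ge4$ TeV and $\Gamma_\Phi/M\le1/4$, this implies $|D_{bb}|=\eta|y_{bb}y_\tau|/(2\sqrt2G_FM^2)\le0.013$. The $\mathcal B_d$ term in Eq. (25) is at most 0.034. A purely scalar interaction with $|g_S|\ge0.164$ therefore requires, **for every texture**,

$$
\mathcal B(B_s\to\tau^+\tau^-)>1.5\times10^{-4},\tag{27}
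$$

about 200 times the SM value. Conversely, Eq. (25) gives $|C_R|<0.26$, which rules out $g_S=-1.6$ for all such doublets.

*d. Precision and collider constraints.* Corrections to the $Z\tau\tau$ vertex are at most of order $y_\tau^2m_Z^2\ln(M^2/m_Z^2)/(16\pi^2M^2)\sim10^{-4}$, below the LEP sensitivity. The new $b\to sc\bar c$ amplitude, relative to the SM, is $y_by_c/(2\sqrt2G_FM^2)\simeq5\times10^{-4}$.

The exclusion of charged Higgs masses above 400 GeV [4] assumes $|C_L|\sim1$, about ten times our coefficients. The LHC contact limit from $\tau\nu$ production is $|C_{L,R}|<0.55$ [11]. The rate scales as $C_L^2+C_R^2$, so both benchmarks lie a factor of at least 17 below the limiting rate. The propagator enhances the rate by less than a factor of 1.8 for $\sqrt{\hat s}<2$ TeV.

For ditau production, Ref. [6] analyzed a leptoquark that generates the same $\bar sb\bar\tau\tau$ operator together with vector operators. It found that present data leave part of the region preferred by $R_{D^{(*)}}$ open. Our model differs by a $d$-quark admixture and an $s$-channel pole.

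The resonant cross section is $\pi y_b^2\mathcal L_{q\bar q}/(12M^2)$. A rough value $\mathcal L_{q\bar q}\sim3\times10^{-5}$ for the flavor-weighted parton luminosity per unit $\ln\hat s$ gives about 0.05 fb. For comparison, the CMS search ends at 3.5 TeV with a limit of 0.3 fb [20].

These ditau comparisons are estimates, not a recast, and they are the least certain of our checks. Point B is closer to the present reach than point A.

**Summary.** The 2HDM originally proposed for a purely scalar $b\to c\tau\bar\nu$ interaction is excluded by $\tau\to\eta\pi\nu$. More generally, CP-conserving Higgs sectors with flavor-diagonal neutral couplings cannot place $R_D$ between 1.07 and 1.7 times its SM value when $g_P=0$.

The model of Eq. (17) supplies the missing realization with one heavy doublet and three real Yukawa couplings. It also shows that $B_s$ mixing does not prevent a 2HDM from generating a sizable right-handed scalar operator. Our benchmarks lower $\chi^2$ from 16.9 to 4.6 and 3.8, without a light scalar, a new CP phase or a large $B_c\to\tau\nu$ rate. They leave a tension of about $2\sigma$ in $R_{D^*}$, which the light complex solution can fit better. They also do not explain the low LHCb value of $R(\Lambda_c)$ [21].

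The benchmarks predict $\mathcal B(B_s\to\tau^+\tau^-)=(1\text{–}3)\times10^{-3}$. The projected high-luminosity LHCb sensitivity of about $5\times10^{-4}$, quoted in Ref. [6], would test both.
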